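\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cU}{\mathcal U}
\newcommand{\CO}{\mathcal O}
\newcommand{\Gr}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
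\newtheorem{corollary}{Corollary}[section]

\begin{document}
\setcounter{tocdepth}{1}

\title[Cartan supercharacters]{On the Cartan supercharacters of simple
modules over the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorelik, Serganova and Sherman on the
restriction of a simple finite-dimensional $\fq_n$-module to a Cartan
subalgebra $\fh$. Supertraces replace the tensor calculus of $\fh$-modules,
and one induction replaces the computation of the Duflo--Serganova functor on
simple modules. The argument sharpens their inequality on the number of zero
coordinates to an equality. We also correct two points in the original
statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\fh$-supercharacter}\label{sec-intro}
Let $\fg=\fq_n$, let $\fh$ be its standard Cartan subalgebra, and set
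$\ft=\fh_{\bar0}$. A weight $\nu=(\nu_1,\dots,\nu_n)\in\ft^*$ determines, up to
the parity shift $\Pi$, a simple $\fh$-module $C(\nu)$ and a simple highest
weight $\fg$-module $L(\nu)$. Let $\zero\nu$ be the number of zero coordinates
of $\nu$, put $\ell(\nu)=n-\zero\nu$, and write $\nu\in I_p$ if
$\ell(\nu)\equiv p \bmod 2$.

The reduced Grothendieck ring $\Gr_-(\fh)$ is the Grothendieck ring of
finite-dimensional $\fh$-modules with the relation $[\Pi N]=-[N]$ imposed. It is
the direct sum of the cyclic groups generated by the classes $[C(\nu)]$. Such a
class has infinite order for $\nu\in I_0$ and order two for $\nu\in I_1$. The
class of a finite-dimensional $\fg$-module $N$ is its \emph{$\fh$-supercharacter}
$\sch_{\fh}N$, and it is invariant under the Weyl group $W=S_n$. Let $P^+$ be the
set of \emph{dominant} weights, those with $\dim L(\nu)<\infty$. For $\nu\in P^+$
put
\[
a_\nu=\sum_{w\in W/\operatorname{Stab}_W\nu}w[C(\nu)].
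\]

The multiset $\Core\nu$ is what remains of $\{\nu_1,\dots,\nu_n\}$ after deleting
the zeros and cancelling pairs of opposite entries. The weight is \emph{typical}
if nothing is deleted. We write $\nu\sim\lambda$ if $\Core\nu=\Core\lambda$ and
$\lambda-\nu$ lies in the root lattice. On weights of finite-dimensional modules
this is the block relation of \cite{GSS}, by the known description of blocks up to
parity; see \cite[Section 3]{Chen} for the category $\CO$ and \cite{S} for
finite-dimensional modules.

\subsection{Results}
We give a new proof of the main result of \cite{GSS}, namely Theorems 1.1 and 9.2
there, in the following form. (We refer to the arXiv version throughout.)

\begin{theorem}\label{thm-core}
If $\lambda,\nu\in\ft^*$ and $\nu\not\sim\lambda$, then
$[L(\lambda):C(\nu)]=[L(\lambda):\Pi C(\nu)]$.
\end{theorem}

\begin{theorem}\label{thm-main}
Fix the parities of the modules $C(\nu)$ as in Section \ref{sec-parity}, and let
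$\lambda\in P^+$. There are integers $k_{\lambda\nu}\geq0$ with
$k_{\lambda\lambda}=1$ such that
\begin{equation}\label{eq-main}
\sch_{\fh}L(\lambda)=
\sum_{\substack{\nu\in P^+,\ \nu\sim\lambda\\ \zero\nu=\zero\lambda}}
k_{\lambda\nu}\,a_\nu
\end{equation}
in the following sense.
\begin{enumerate}
\item For $\lambda\in I_0$ the equality holds modulo torsion.
\item For $\lambda\in I_1$ it holds in $\Gr_-(\fh)$, where the coefficients may be
reduced to $0$ or $1$.
\item For typical $\lambda$ it holds in $\Gr_-(\fh)$ and reads
$\sch_{\fh}L(\lambda)=a_\lambda$.
\end{enumerate}
\end{theorem}

The descriptions of the ring $\Gr_-(\fg)$ in \cite[Theorems 1.2 and 1.3]{GSS}
follow; see Corollary \ref{cor-ring}.

\subsubsection{Comparison with the original statement}
In \cite[Theorem 9.2]{GSS} the sum is restricted by $\zero\nu\leq\zero\lambda$ and,
for $\lambda\in I_0$, by $\zero\nu\equiv\zero\lambda\bmod4$. Our condition
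$\zero\nu=\zero\lambda$ implies both.

Two points of that statement are false as printed, and we give counterexamples in
Section \ref{sec-examples}. First, torsion terms of a different core can occur for
$\lambda\in I_0$. So the words ``modulo torsion'' are needed in (i) and in the
displayed form of \cite[Theorem 1.1]{GSS}, and $\sch_{\fh}$ does not respect the
``spoiled'' grading by $I_0$ and $I_1$. Second, a coefficient can be negative for
the parities chosen in \cite{GSS}. The choice of parities affects only the signs of
the coefficients.

\subsection{Relation to earlier work}
The proof in \cite{GSS} decomposes the products $C(\lambda)\otimes C(\mu)$, obtains
the congruence modulo $4$ from a duality, and handles repeated coordinates through
the representation theory of $\fq_2$. For the inequality on zeros it relies on the
computation of the Duflo--Serganova functor on simple modules in \cite{GS}. None of
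these is needed here.

We use instead the supertraces of operators $H_{i_1}\cdots H_{i_k}\phi$, where the
$H_i$ span $\fh_{\bar1}$ and $\phi$ is an \emph{arbitrary} endomorphism of the
module. The freedom in $\phi$ is the main point. It treats $I_0$ and $I_1$
together, and it turns a translation functor into a derivation of an exterior
algebra (Lemma \ref{lem-D}). The derivation preserves degree, and this is why the
number of zeros cannot change.

Several ingredients are not new. The reduction to Verma modules in Proposition
\ref{prop-core}, the role of disjoint supports, and the exterior algebra come from
\cite{GSS}; for odd traces as invariants of $\fq_n$ see \cite{Sh}. Translation
functors are used to lower the rank in \cite{GS}. Lemmas \ref{lem-isotypic} and
\ref{lem-kill} are weak forms of results of Brundan \cite{Br} for integral weights,
and we prove them directly, the first by the usual argument for translation onto a
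wall. The operator $J_V'\omega$ in Lemma \ref{lem-D} is the one used in
\cite{HKS,BD}. The case $\nu=0$ of our induction is a theorem of Cheng
\cite{Cheng}, which we reprove.

\subsection{Table of contents}
\tableofcontents

\subsection{List of notation}
\begin{itemize}
\item $H_I$, $\supp\nu$, $J$: Section \ref{sec-structure}.
\item $\langle a\rangle$, $\num N$: Section \ref{sec-cores}.
\item $\Theta(N,\phi)$: Section \ref{sec-Theta}.
\item $y_a$, $b_\nu$, $\theta_\lambda$, $k_{\lambda\nu}$, $c_{\lambda\nu}$:
Section \ref{sec-parity}.
\item $E$, $F$, $D$: Section \ref{sec-translation}.
\end{itemize}

\section{Preliminaries: highest weight modules and cores}

The ground field is $\mathbb C$, and $\ft$ acts diagonally on all modules. An
endomorphism of a module is an even or odd operator supercommuting with the action.
We write $\delta$ for the parity operator.

\subsection{The superalgebra $\fq_n$}\label{sec-structure}
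The superalgebra $\fg$ acts on $V=\mathbb C^{n|n}$ and has the basis
\[
e_{ij}=\begin{pmatrix}E_{ij}&0\\0&E_{ij}\end{pmatrix},\qquad
\bar e_{ij}=\begin{pmatrix}0&E_{ij}\\E_{ij}&0\end{pmatrix},
\]
where the $E_{ij}$ are matrix units. The elements $h_i=e_{ii}$ and
$H_i=\bar e_{ii}$ span $\fh$. In $\cU(\fh)$ the $H_i$ anticommute and $H_i^2=h_i$.
Let $\eps_1,\dots,\eps_n$ be dual to $h_1,\dots,h_n$. Put
$H_I=H_{i_1}\cdots H_{i_k}$ for $I=\{i_1<\dots<i_k\}$, and
$\supp\nu=\{i:\nu_i\neq0\}$.

We use the standard decomposition $\fg=\fn^-\oplus\fh\oplus\fn$, with
$\fb=\fh\oplus\fn$ and $M(\lambda)=\Ind_{\fb}^{\fg}C(\lambda)$. One has
$\dim C(\lambda)=2^{\lceil\ell(\lambda)/2\rceil}$; see \cite[Section 1.5.4]{CW}.
For $\lambda\in I_1$ the algebra $\End_{\fg}L(\lambda)$ is spanned by $1$ and an odd
involution $J$. For $\lambda\in I_0$ it is $\mathbb C$, and we set $J=1$. A
finite-dimensional module is \emph{$\mu$-isotypic} if all its composition factors
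are $L(\mu)$ or $\Pi L(\mu)$.

\subsection{Standard facts}
We use three results on highest weight modules.
\begin{itemize}
\item[(F1)] A weight $\lambda$ is dominant if and only if all
$\lambda_i-\lambda_{i+1}$ are non-negative integers and the nonzero coordinates of
$\lambda$ are distinct \cite{P}.
\item[(F2)] The modules $L(\lambda)$ and $L(\nu)$ have the same central character if
and only if $\Core\lambda=\Core\nu$ \cite{Ser}, \cite[Theorem 2.48]{CW}.
\item[(F3)] If $i<j$ and $\lambda_i+\lambda_j=0$, then $M(\lambda)$ has a simple
subquotient of highest weight $\lambda-\eps_i+\eps_j$. This is a standard consequence
of the Shapovalov determinant formula \cite[Theorem 11.1]{G}.
\end{itemize}
Fact (F3) is needed only for the sign of the $k_{\lambda\nu}$.

\subsection{Cores}\label{sec-cores}
We identify $\Core\nu$ with $\sum_i\langle\nu_i\rangle$ in the abelian group with
generators $\langle a\rangle$, $a\in\mathbb C$, and relations $\langle0\rangle=0$,
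$\langle-a\rangle=-\langle a\rangle$. A module in the category $\CO$ \emph{has core
$A$} if the highest weights of all its simple subquotients have core $A$. By (F2),
every module in $\CO$ is a direct sum of such modules, and $M(\lambda)$ has core
$\Core\lambda$. For $N\in\CO$ we put
\[
\num N=\ch N/\ch\cU(\fn^-),\qquad\text{where }\ \ch N=\sum_\nu\dim N_\nu\,e^\nu .
\]

\section{Supertraces on weight spaces}

\subsection{Supertraces and multiplicities}

\begin{lemma}\label{lem-support}
Let $Y$ be a finite-dimensional $\fh$-module of weight $\nu$, let
$\phi\in\End_{\fh}Y$, and suppose that $\str(H_I\phi)\neq0$.
\begin{enumerate}
\item One has $I=\supp\nu$.
\item If $(Y,\phi)$ is a tensor product of pairs $(Y_s,\phi_s)$ of the same kind,
then the weights of the $Y_s$ have pairwise disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=H_I\phi$. If some $i\in I$ has $\nu_i=0$, then $X^2=0$. If some $i\notin I$
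has $\nu_i\neq0$, then $2\nu_iX=[H_i,H_iX]$ is a supercommutator. In both cases
$\str X=0$, which proves (i). On a tensor product $H_I$ acts by
$\sum\pm H_{I_1}\otimes\dots\otimes H_{I_r}$, summed over the decompositions
$I=I_1\sqcup\dots\sqcup I_r$. Applying (i) to each factor gives (ii).
\end{proof}

\subsubsection{}\label{sec-mult}
Let $\lambda,\nu\in I_p$. The operators $H_i$ with $i\in\supp\nu$, together with $J$
if $p=1$, make $L(\lambda)_\nu$ a module over a nondegenerate Clifford superalgebra
of even rank. This superalgebra has two simple modules, both of dimension
$\dim C(\nu)$. The product $H_{\supp\nu}J$ acts on them by $t\delta$ and $-t\delta$
for some $t\neq0$. If $d_\nu^+$ and $d_\nu^-$ are their multiplicities, then
\begin{equation}\label{eq-mult}
\str\bigl(H_{\supp\nu}J\mid L(\lambda)_\nu\bigr)=t\,(d^+_\nu-d^-_\nu)\dim C(\nu).
\end{equation}
For $p=0$ the two simple modules are $C(\nu)$ and $\Pi C(\nu)$. For $p=1$, counting
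dimensions gives $[L(\lambda):C(\nu)]=d^+_\nu+d^-_\nu$, and $2[C(\nu)]=0$. So in
both cases
\begin{equation}\label{eq-class}
[L(\lambda)_\nu]=\pm(d^+_\nu-d^-_\nu)[C(\nu)]\quad\text{in }\Gr_-(\fh).
\end{equation}

\subsection{Reduction to Verma modules}

\begin{proposition}\label{prop-core}
Let $N\in\CO$ have core $A$, let $\phi\in\End_{\fg}N$, and let $\Core\nu\neq A$.
\begin{enumerate}
\item One has $\str(H_I\phi\mid N_\nu)=0$ for every $I$.
\item The coefficient of $e^\nu$ in $\num N$ is zero.
\item If $A$ has $n$ elements and $\zero\nu>0$, then $[N_\nu]=0$ in $\Gr_-(\fh)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The three quantities are additive on short exact sequences of pairs $(N,\phi)$. We
use induction on the size of the finite set
\[
\Gamma(N)=\{\mu:\ \nu\leq\mu\leq\eta\text{ for some weight $\eta$ of }N\}.
\]
If it is empty, all three vanish. Otherwise take a maximal $\mu\in\Gamma(N)$. Then
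$\fn N_\mu=0$ and $\Core\mu=A$. The canonical map from $M=\Ind_{\fb}^{\fg}N_\mu$ to
$N$ intertwines $1\otimes\phi$ with $\phi$. Its kernel and cokernel have core $A$,
and their sets $\Gamma$ lie in $\Gamma(N)\setminus\{\mu\}$. So it suffices to treat
$M$. Part (ii) is then clear, since $\num M=\dim N_\mu\,e^\mu$.

As an $\fh$-module, $M=\cU(\fn^-)\otimes N_\mu$ is the direct sum of the products
$\bigl(\bigotimes_{\alpha>0}S^{r_\alpha}\fg_{-\alpha}\bigr)\otimes N_\mu$. Suppose
that one of weight $\nu$ contributes to the trace in (i). By Lemma
\ref{lem-support}(ii), $\mu$ and the weights $r_\alpha\alpha$ have disjoint supports.
Then $\nu$ arises from $\mu$ by replacing pairs of zeros with pairs
$(-r_\alpha,r_\alpha)$. This gives $\Core\nu=A$, a contradiction.

For (iii), take $i$ with $\nu_i=0$. Then $H_i$ is an odd $\fh$-endomorphism of
$M_\nu$ with square zero. Its anticommutator with $1\otimes H_i$ is $2\mu_i$, which
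is nonzero because $A$ has $n$ elements. Hence $\Ker H_i=\im H_i$ and
$[M_\nu]=[\Ker H_i]+[\Pi\im H_i]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-core}]
We may assume that $L(\lambda)_\nu\neq0$, so that $\Core\nu\neq\Core\lambda$. If
$\lambda$ or $\nu$ lies in $I_1$, then $L(\lambda)$ or $C(\nu)$ is $\Pi$-invariant and
the claim is trivial. Otherwise combine Proposition \ref{prop-core}(i) with
\eqref{eq-mult}.
\end{proof}

\subsection{The map $\Theta$}\label{sec-Theta}
Let $N$ be a finite-dimensional $\fg$-module and $\phi\in\End_{\fg}N$. For nonzero
numbers $a_1,\dots,a_k$ with $0\leq k\leq n$ put
\[
\tau(a_1,\dots,a_k)=|a_1\cdots a_k|^{-1/2}
\str\bigl(H_1\cdots H_k\phi\mid N_{(a_1,\dots,a_k,0,\dots,0)}\bigr).
\]
Conjugation by $\exp(e_{ij})\exp(-e_{ji})\exp(e_{ij})$ fixes $\phi$ and acts on
$\fh$ by transposing the indices $i$ and $j$. Hence the positions $1,\dots,k$ may be
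replaced by any $k$ distinct positions, and $\tau$ is alternating. Let $\Lambda$ be
the exterior algebra on generators $v_a$, $a\in\mathbb C\setminus\{0\}$, and define
\[
\Theta(N,\phi)=\sum_{\{a_1,\dots,a_k\}}\tau(a_1,\dots,a_k)\,v_{a_1}\cdots v_{a_k}
\in\Lambda .
\]
Since $\tau$ is alternating, the trace vanishes at any weight with a repeated nonzero
coordinate. By (F1), all other weights of $N$ lie in $WP^+$.

\subsubsection{Choice of parities}\label{sec-parity}
For $a>0$ put $y_a=v_av_{-a}$. For $\nu\in P^+$ with core $A$ put
\[
b_\nu=v_A\prod_a y_a .
\]
Here $v_A$ is the product of the $v_a$, $a\in A$, in order of decreasing real part,
and $\prod$ runs over the $a>0$ such that $a$ and $-a$ are both coordinates of $\nu$.
The coefficient of $b_\nu$ in $\Theta(N,\phi)$ is $\str(T_\nu\phi\mid N_\nu)$, where
$T_\nu$ is obtained from $b_\nu$ by substituting $|\nu_i|^{-1/2}H_i$ for $v_{\nu_i}$.

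Under this substitution each $y_a$ becomes an even involution commuting with the
other factors. So the scalar $(T_\nu J)^2$ depends only on $A$. Fix a square root
$t_A$ of it, with $t_\emptyset=1$. For $\nu\in P^+\cap I_0$, choose the parity of
$C(\nu)$ so that $T_\nu$ acts by $t_A\delta$.

For dominant $\nu\sim\lambda$, label the multiplicities in Section \ref{sec-mult} so
that $d_\nu^+$ corresponds to $T_\nu J=t_A\delta$, and put
$k_{\lambda\nu}=d_\nu^+-d_\nu^-$. Then $[L(\lambda)_\nu]=k_{\lambda\nu}[C(\nu)]$. We
have $k_{\lambda\lambda}=1$, after changing the sign of $J$ if necessary when
$\lambda\in I_1$. By \eqref{eq-mult} and Proposition \ref{prop-core}(i),
$\Theta(L(\lambda),J)$ is a nonzero multiple of
\begin{equation}\label{eq-theta}
\theta_\lambda=\sum_{\nu\in P^+,\ \nu\sim\lambda}c_{\lambda\nu}b_\nu,\qquad
c_{\lambda\nu}=2^{(\ell(\nu)-\ell(\lambda))/2}k_{\lambda\nu}.
\end{equation}

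\begin{lemma}\label{lem-line}
If $N$ is $\mu$-isotypic, then $\Theta(N,\phi)\in\mathbb C\theta_\mu$ for every
$\phi\in\End_{\fg}N$.
\end{lemma}

\begin{proof}
The socle filtration is $\phi$-stable, so we may assume that
$N=L(\mu)\otimes\mathbb C^{r|s}$. Then
$\End_{\fg}N=\End_{\fg}L(\mu)\otimes\End\mathbb C^{r|s}$, and $\Theta(N,\phi)$ is a
combination of $\Theta(L(\mu),1)$ and $\Theta(L(\mu),J)$. If $J\neq1$, the first of
these vanishes because $L(\mu)\cong\Pi L(\mu)$.
\end{proof}

\subsection{Two reductions}
Put $\nu^*=(-\nu_n,\dots,-\nu_1)$ and $\nu'=(\nu_2,\dots,\nu_n)$.

\begin{lemma}\label{lem-reduce}
Let $\nu\sim\lambda$ be dominant.
\begin{enumerate}
\item One has $c_{\lambda\nu}=c_{\lambda^*\nu^*}$.
\item If $\nu_1=\lambda_1\neq0$, then $c_{\lambda\nu}=c_{\lambda'\nu'}$, where the
right side refers to $\fq_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Twist by the automorphism $e_{ij}\mapsto-e_{ji}$,
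$\bar e_{ij}\mapsto\sqrt{-1}\,\bar e_{ji}$. This takes $L(\lambda)$ to a simple module
of highest weight $\lambda^*$, and changes $\Theta$ by the substitution
$v_a\mapsto\sqrt{-1}\,v_{-a}$. The substitution fixes every $y_a$. So it sends $b_\nu$
to $b_{\nu^*}$ times a constant depending only on the core.

(ii) Put $m=\lambda_1$ and let $N$ be the $m$-eigenspace of $h_1$ in $L(\lambda)$.
Being the top eigenspace, $N$ is simple over $\fq_1\times\fq_{n-1}$. Hence
$N=S+H_1S$ for any simple $\fq_{n-1}$-submodule $S$, so $N$ is $\lambda'$-isotypic
over $\fq_{n-1}$. The operator $H_1J$ is a $\fq_{n-1}$-endomorphism of $N$, and by
definition $\Theta(N,H_1J)$ is a nonzero multiple of
$\partial\theta_\lambda/\partial v_m$. By Lemma \ref{lem-line}, this derivative is
proportional to $\theta_{\lambda'}$. If $b_\eta$ occurs in $\theta_\lambda$ and
contains $v_m$, then $\eta_1=m$ and $\partial b_\eta/\partial v_m=\pm b_{\eta'}$, with
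a sign depending only on $m$ and the core. Now compare the coefficients of
$b_{\lambda'}$ and $b_{\nu'}$.
\end{proof}

\section{Translation functors}\label{sec-translation}

Fix a real number $m\geq0$ and put $\beta=\langle m+1\rangle-\langle m\rangle$. Note
that $\langle a+1\rangle-\langle a\rangle=\beta$ exactly when $a\in\{m,-m-1\}$. For
$N\in\CO$ with core $A$, let $FN$ be the summand of $V\otimes N$ with core $A+\beta$,
and let $EN$ be the summand of $V^*\otimes N$ with core $A-\beta$. These functors are
exact.

Since $\ch V=2\sum_je^{\eps_j}$, Proposition \ref{prop-core}(ii) shows that they act
on $\num N$ by
\begin{equation}\label{eq-EF}
Fe^\eta=2\sum_{j:\ \eta_j\in\{m,-m-1\}}e^{\eta+\eps_j},\qquad
Ee^\eta=2\sum_{j:\ \eta_j\in\{m+1,-m\}}e^{\eta-\eps_j}.
\end{equation}
Changes in different coordinates commute. So if $n_a$ counts the coordinates of
$\eta$ equal to $a$, then
\begin{equation}\label{eq-comm}
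(FE-EF)e^\eta=4\bigl((n_{m+1}-n_{-m-1})-(n_m-n_{-m})\bigr)e^\eta .
\end{equation}
The scalar on the right depends only on $\Core\eta$.

\subsection{Translation of simple modules}

\begin{lemma}\label{lem-isotypic}
Let $\lambda\in P^+$ have a core $A$ containing neither $m+1$ nor $-m-1$. If
$FL(\lambda)\neq0$, then it is $\mu$-isotypic for a dominant weight
$\mu=\lambda+\eps_j$ with $\lambda_j\in\{m,-m-1\}$.
\end{lemma}

\begin{proof}
Let $S\subset FL(\lambda)$ be a simple submodule, of highest weight $\mu$. By
adjunction $L(\lambda)$ is a quotient of $ES$, and hence, up to parity, of
$V^*\otimes M(\mu)$. The latter is filtered by Verma modules with highest weights
$\mu-\eps_j$. Therefore $\lambda=\mu-\eps_j$ for some $j$, and comparing cores gives
$\lambda_j\in\{m,-m-1\}$.

The core $A+2\beta$ contains $m+1$ twice, so $FS=0$ by (F1). By \eqref{eq-comm},
$\ch FES$ is a multiple of $\ch S$. Thus $FES$ is $\mu$-isotypic, and so is its
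quotient $FL(\lambda)$.
\end{proof}

The next lemma serves only to prove that $k_{\lambda\nu}\geq0$.

\begin{lemma}\label{lem-kill}
Let $m>0$ and $\lambda\in P^+$. If $\lambda_i=m+1=-\lambda_j$ and no coordinate of
$\lambda$ equals $\pm m$, then $FL(\lambda)=0$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda+\eps_j$, $\eta=\mu-\eps_i$ and $d=\dim C(\lambda)=\dim C(\eta)$. By
\eqref{eq-EF}, $\num FM(\lambda)=2de^\mu$. So $\mu$ is the highest weight of
$FM(\lambda)$ and has multiplicity $2d$. By (F3), $FL(\eta)$ is, up to parity, a
subquotient of the kernel of $FM(\lambda)\to FL(\lambda)$. In particular
$\dim(FL(\eta))_\mu$ is the coefficient of $e^\mu$ in $\num FL(\eta)$. This
coefficient is $2d$ by \eqref{eq-EF}, since $e^\eta$ and $e^\lambda$ occur in
$\num L(\eta)$ with coefficients $d$ and $0$. Hence $(FL(\lambda))_\mu=0$, and Lemma
\ref{lem-isotypic} gives $FL(\lambda)=0$.
\end{proof}

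\subsection{Translation as a derivation}
The odd operator
$J_V=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ lies in
$\End_{\fg}V$, and $\str(H_jJ_V\mid V_{\eps_j})=2$. For $m>0$ let $D$ be the even
derivation of $\Lambda$ given by
\[
Dv_m=v_{m+1},\qquad Dv_{-m-1}=-v_{-m},\qquad Dv_a=0\ \text{ for all other }a.
\]

\begin{lemma}\label{lem-D}
Let $m>0$, let $N$ be finite-dimensional with core $A$, and let
$\phi\in\End_{\fg}N$. There is $\psi\in\End_{\fg}FN$ such that
\[
\Theta(FN,\psi)=2\sqrt{m(m+1)}\;D\,\Theta(N,\phi).
\]
\end{lemma}

\begin{proof}
On $V\otimes N$ write $x'=x\otimes1$ and $x''=1\otimes x$, with the usual sign rule.
The Casimir tensor of the odd invariant form on $\fg$,
\[
\omega=\sum_{i,j}(e_{ij}'\bar e_{ji}''-\bar e_{ij}'e_{ji}''),
\]
supercommutes with $\fg$. So $\psi=J_V'\,\omega\,\phi''$ is an endomorphism of
$V\otimes N$, and it preserves $FN$.

Let $\supp\kappa=I=\{1,\dots,k\}$. We compute the supertrace of $H_I\psi$ on
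$(V\otimes N)_\kappa=\bigoplus_jV_{\eps_j}\otimes N_{\kappa-\eps_j}$. Every factor
except $\omega$ preserves the summands, so only the diagonal blocks of $J_V'\omega$
matter. The $j$th block is the even operator
\[
\Omega_j=J_V'(H_j''-aH_j'),\qquad a=\kappa_j-1.
\]
If $j>k$, then $\Omega_j=J_V'H_j$, and the contribution is zero by Lemma
\ref{lem-support}(i). Let $j\leq k$. On the $j$th summand, $H_i=H_i''$ commutes with
$\Omega_j$ for $i\neq j$. The operators $J_V',H_j',H_j''$ anticommute, with
$(H_j')^2=1$ and $(H_j'')^2=a$. Hence
\[
H_j\Omega_j=-J_V'(H_j'+H_j'')(H_j''-aH_j')=\kappa_j\,(H_jJ_V)'H_j'' .
\]
It follows that
\[
\str\bigl(H_I\psi\mid(V\otimes N)_\kappa\bigr)
=2\sum_{j\leq k}\kappa_j\str\bigl(H_I\phi\mid N_{\kappa-\eps_j}\bigr).
\]

Now apply Proposition \ref{prop-core}(i). Both sides of the desired identity involve
only weights $\kappa$ of core $A+\beta$. For such $\kappa$ the left side above is the
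trace on $(FN)_\kappa$, and on the right only the terms with $\kappa_j=m+1$ or
$\kappa_j=-m$ survive. The normalization of $\tau$ turns the factor $\kappa_j$ into
$\kappa_j|\kappa_j-1|^{1/2}|\kappa_j|^{-1/2}$. This equals $\sqrt{m(m+1)}$ in the
first case and $-\sqrt{m(m+1)}$ in the second.
\end{proof}

\section{$\fh$-supercharacters of simple finite-dimensional modules}

\subsection{The induction}

\begin{proposition}\label{prop-main}
Let $\nu\sim\lambda$ be dominant. Then $c_{\lambda\nu}\geq0$, and $c_{\lambda\nu}=0$
unless $\ell(\nu)=\ell(\lambda)$.
\end{proposition}

\begin{proof}
Let $A$ be the common core. We may assume that $\nu\neq\lambda$. Then $\lambda$ is not
typical, so the coordinates of $\lambda$ and $\nu$ lie all in $\mathbb Z$ or all in
$\frac12+\mathbb Z$. Put $\|\nu\|=\max_i|\nu_i|$. If $c_{\lambda\nu}\neq0$, then
$\nu\leq\lambda$, so $\nu_1\leq\lambda_1$ and $\nu_n\geq\lambda_n$. Thus the claim
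holds when $\|\nu\|>\|\lambda\|$.

We use induction on $n$ and, for fixed $n$, on the integer $\|\lambda\|-\|\nu\|$. By
Lemma \ref{lem-reduce}(i) we may assume that $m:=\|\nu\|=\nu_1$. Suppose first that
$m=\|\lambda\|$. Then $m>0$, and either $c_{\lambda\nu}=0$ or $\lambda_1=m$. In the
latter case Lemma \ref{lem-reduce}(ii) reduces the claim to $\fq_{n-1}$.

Now let $m<\|\lambda\|$, and let $F$ be the functor attached to $m$. The set
$A=\Core\nu$ contains none of $m+1$, $-m-1$, $-m$. By Lemma \ref{lem-isotypic},
$FL(\lambda)$ is either zero or $\mu$-isotypic, where $\mu=\lambda+\eps_j$ satisfies
$\|\mu\|\leq\|\lambda\|$. The weight $\kappa=\nu+\eps_1$ is dominant and
$\|\kappa\|=m+1$, so the induction hypothesis applies to $c_{\mu\kappa}$. If $m>0$,
then
\[
\ell(\mu)=\ell(\lambda),\qquad\ell(\kappa)=\ell(\nu),\qquad
D\theta_\lambda\in\mathbb C\theta_\mu ,
\]
the last by Lemmas \ref{lem-D} and \ref{lem-line}; here $D\theta_\lambda=0$ when
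$FL(\lambda)=0$. There are three cases.

\smallskip
\emph{Case 1: $m>0$ and $m\in A$.} We have $Dv_m=v_{m+1}$ and
$D(v_my_{m+1})=v_{m+1}y_m$. So for dominant $\eta\sim\lambda$ we get
$Db_\eta=b_{\tilde\eta}$, where $\tilde\eta$ is the only dominant weight
$\eta+\eps_i$ with $\eta_i\in\{m,-m-1\}$. The map $\eta\mapsto\tilde\eta$ is
injective. Hence $D\theta_\lambda\neq0$, $\tilde\lambda=\mu$, $\tilde\nu=\kappa$, and
\begin{equation}\label{eq-rec1}
c_{\lambda\nu}=c_{\mu\kappa}.
\end{equation}

\smallskip
\emph{Case 2: $m>0$ and $m\notin A$.} We have
\[
Dv_A=0,\qquad Dy_m=-Dy_{m+1}=v_{m+1}v_{-m},\qquad D(y_my_{m+1})=0.
\]
A dominant weight $\eta$ of core $A+\beta$ contains $m+1$ and $-m$. Let $\eta^-$ be
obtained from it by changing $m+1$ to $m$, and $\eta^+$ by changing $-m$ to $-m-1$.
Up to a sign independent of $\eta$, the coefficient of $b_\eta$ in $D\theta_\lambda$
is $c_{\lambda\eta^-}-c_{\lambda\eta^+}$. Since $\kappa^-=\nu$, we obtain
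\begin{equation}\label{eq-rec2}
c_{\lambda\nu}=c_{\lambda\kappa^+}+u\,c_{\mu\kappa},\qquad
u=c_{\lambda\mu^-}-c_{\lambda\mu^+},
\end{equation}
where the last term is absent if $FL(\lambda)=0$. The induction hypothesis also
applies to $c_{\lambda\kappa^+}$, because $\|\kappa^+\|=m+1$. As
$\ell(\kappa^+)=\ell(\nu)$, both terms vanish unless $\ell(\nu)=\ell(\lambda)$.

For the sign, suppose that $FL(\lambda)\neq0$. Then $\lambda$ is $\mu^-$ or $\mu^+$,
and Lemma \ref{lem-kill} excludes $\mu^+$. So $\lambda=\mu^-<\mu^+$ and $u=1$.

\smallskip
\emph{Case 3: $m=0$.} Here $\nu=0$ and $A=\emptyset$, and we must show that
$\sdim L(\lambda)_0=0$. Suppose not. By Lemma \ref{lem-support}(ii), only
$V_{\eps_1}\otimes L(\lambda)_0$ contributes to the coefficient of $v_1$ in
$\Theta(V\otimes L(\lambda),J_V\otimes1)$. This coefficient is therefore
$2\sdim L(\lambda)_0\neq0$. By Proposition \ref{prop-core}(i) it comes from the
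summand $FL(\lambda)$, so $c_{\mu\kappa}\neq0$ by Lemma \ref{lem-line}. By induction
$\ell(\mu)=1$, so $\mu=\eps_1$. Since $\lambda=\mu-\eps_j$ is dominant and nonzero,
$\lambda=\eps_1-\eps_n$. But then, up to parity, $L(\lambda)$ is the subquotient
$\mathfrak{psq}_n=\mathfrak{sl}_n\oplus\Pi\mathfrak{sl}_n$ of the adjoint module. Its
zero weight space has dimension $(n-1|n-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\lambda,\nu\in I_p$. By Proposition \ref{prop-core}(i) and Section
\ref{sec-Theta}, the trace \eqref{eq-mult} vanishes unless $\nu\sim\lambda$ and
$\nu\in WP^+$. By \eqref{eq-class} and $W$-invariance, the part of
$\sch_{\fh}L(\lambda)$ supported on $I_p$ is therefore $\sum k_{\lambda\nu}a_\nu$,
summed over the dominant $\nu\sim\lambda$. By \eqref{eq-theta} and Proposition
\ref{prop-main}, this sum has the form \eqref{eq-main}.

This proves (i). It also proves (ii), because for $p=1$ the isomorphism
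$L(\lambda)\cong\Pi L(\lambda)$ kills the part supported on $I_0$. Finally let
$\lambda$ be typical. Then $\lambda$ is the only dominant weight with its core, so the
sum is $a_\lambda$. If moreover $p=0$, then $n$ is even and every $\nu\in I_1$ has a
zero coordinate. By Proposition \ref{prop-core}(iii) there is no torsion term.
\end{proof}

\subsection{Examples}\label{sec-examples}

\subsubsection{A torsion term}
Take $\lambda=(3,2,0)\in I_0$ and $\nu=(3,1,1)=\lambda-\alpha$, where
$\alpha=\eps_2-\eps_3$. The space $M(\lambda)_\nu=\fg_{-\alpha}\otimes C(\lambda)$ has
dimension $4=\dim C(\nu)$. Its quotient $L(\lambda)_\nu$ is nonzero because
$\lambda_2\neq\lambda_3$. So $L(\lambda)_\nu\cong C(\nu)$, and $\sch_{\fh}L(\lambda)$
contains the nonzero torsion term $[C(\nu)]$, although $\nu\not\sim\lambda$. The
multiplication rule for $\Gr_-(\fh)$ in \cite[Section 5]{GSS} misses such terms: a
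$\Pi$-invariant module need not have class zero.

\subsubsection{A sign}
Take $\lambda=(4,3,2,-3)$ and $\nu=(4,2,1,-1)$. Applying Lemma \ref{lem-reduce}(ii),
then \eqref{eq-rec1}, then Lemma \ref{lem-reduce}(ii) again, and finally
\eqref{eq-rec2} with Lemma \ref{lem-kill}, we find
\[
k_{\lambda\nu}=c_{(3,2,-3),(2,1,-1)}=c_{(3,2,-2),(3,1,-1)}=c_{(2,-2),(1,-1)}=1.
\]
With the parities of \cite[Section 9.2.3]{GSS}, $H_1H_2H_3H_4$ acts on both
$C(\lambda)$ and $C(\nu)$ by a positive multiple of $\sqrt{-1}\,\delta$. Since
$b_\lambda=-v_4v_3v_2v_{-3}$ and $b_\nu=v_4v_2v_1v_{-1}$, those parities agree with
ours for exactly one of the two weights. With them, the coefficient of $a_\nu$ in
$\sch_{\fh}L(\lambda)$ is $-1$.

\subsection{The ring $\Gr_-(\fg)$}
Let $\mathcal C$ be the category of finite-dimensional $\fh$-modules whose weights
satisfy $\nu_i-\nu_j\in\mathbb Z$. Let $\Gr_-(\fg)$ be the reduced Grothendieck ring
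of finite-dimensional $\fg$-modules, and $\Gr_-(\fg)_{int}$ its subring given by
modules with weights in $\mathbb Z^n$. Let $\Lambda_n$ be the exterior algebra on the
$v_a$, $a\in\mathbb Z\setminus\{0\}$, modulo the terms of degree greater than $n$.

\begin{corollary}\label{cor-ring}
The maps $\sch_{\fh}$ and $[N]\mapsto\Theta(N,1)$ give ring isomorphisms
\[
\Gr_-(\fg)\otimes\mathbb Q\cong(\Gr_-(\mathcal C)\otimes\mathbb Q)^W,\qquad
\Gr_-(\fg)_{int}\otimes\mathbb C\cong(\Lambda_n)_{\bar0}.
\]
\end{corollary}

\begin{proof}
The first map is multiplicative because it is a restriction. The second is
multiplicative by Lemma \ref{lem-support}(i) and the expansion of $H_I$ in its proof,
where the signs are those of the exterior product.

For $\nu\in I_0$, transposing two equal nonzero coordinates changes the sign of
$H_{\supp\nu}$, and hence of $[C(\nu)]$. So the $a_\nu$ with $\nu\in P^+\cap I_0$ form
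a basis of the first target. The $b_\nu$ with $\nu\in P^+\cap I_0\cap\mathbb Z^n$ form
a basis of the second. By \eqref{eq-main} and \eqref{eq-theta}, both maps are
triangular with nonzero diagonal on the classes $[L(\lambda)]$, $\lambda\in I_0$.
Only finitely many dominant weights lie below a given one, so both maps are bijective.
\end{proof}

\end{document}
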